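\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\setenumerate{label=\rm(\roman*)}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathcal{H}}
\newcommand\NN{\mathcal{N}}
\newcommand\FF{\mathcal{F}}
\newcommand\DD{\mathcal{D}}
\newcommand\Bc{\overline{B}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\spt{\operatorname{spt}}
\newcommand{\spr}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the Maleva--Preiss theorem\\ on cone unrectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Maleva and Preiss
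that a cone unrectifiable set $E\subset\R^n$ admits a $(1+\eps)$-Lipschitz
function whose blow-ups at every $x\in E$ include all normal vectors of norm
at most one, shifted by a small vector $u(x)$. The proof rests on one gluing
lemma for vector fields and on the convexity of the unit ball. The original
statement also asserts that $u$ is continuous. We prove this for $n\le2$, and
in all dimensions under a mild extra condition, and we show that without such
a condition it is false for every $n\ge3$.
\end{abstract}

\section{Introduction and main results}

By Rademacher's theorem, the points at which a Lipschitz function
$f:\R^n\to\R$ is not differentiable form a Lebesgue null set. On the line,
every null set consists of such points for a suitable $f$ (Zahorski~\cite{Z}).
In the plane this is no longer so (Preiss~\cite{P}), and one needs a finer
notion of smallness. Maleva and Preiss~\cite{MP} found a sufficient condition,
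cone unrectifiability, expressed through the width of Alberti, Cs\"ornyei and
Preiss (see~\cite{ACP}). The purpose of this note is to simplify the proof of
their main theorem.

Related constructions are known in two other settings. In \cite{AM,MS}
non-differentiability is required only almost everywhere with respect to a
measure, and the Baire category arguments of \cite{DM1,DM2,Me} apply to
countable unions of closed purely unrectifiable sets. In both settings one can
work with compact sets. The theorem of \cite{MP} concerns every point of a set
on which no topological assumption is made, and we know of no earlier proof
other than the original one.

We recall the definitions from \cite{MP}. All references to that paper are to
its arXiv version.

\begin{dfn}
For $e\in\R^n\setminus\{0\}$ and $0<\alpha\le1$ put
$C_{e,\alpha}:=\{v:\spr ve\ge\alpha\|v\|\|e\|\}$, and write
$\gamma\in\Gamma_{e,\alpha}$ if $\gamma:\R\to\R^n$ is Lipschitz and
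$\gamma'\in C_{e,\alpha}$ almost everywhere. The \emph{width} of
$E\subset\R^n$ is
\[w_{e,\alpha}(E):=\inf_{G\supset E\text{ open}}\
\sup_{\gamma\in\Gamma_{e,\alpha}}\HH^1(G\cap\gamma(\R)),\]
with the convention $w_{0,\alpha}=0$. For $x\in E$, the set $\NN(E,x)$
consists of the vectors $e$ such that for each $\alpha\in(0,1]$ some $r>0$
satisfies $w_{e,\alpha}(E\cap B(x,r))=0$. We call $E$ \emph{cone
unrectifiable} if $\NN(E,x)\ne\{0\}$ for all $x\in E$, and \emph{uniformly
purely unrectifiable} if $\NN(E,x)=\R^n$ for all $x\in E$.
\end{dfn}

Width is monotone and countably subadditive in $E$. It does not change when
$e$ is multiplied by a non-zero number (reverse the curves if the number is
negative), so $\NN(E,x)$ is closed under scalar multiplication.

Following the notation of \cite{DM2}, let $\DD_f(x)$ be the set of those
$p\in\R^n$ for which
\[\liminf_{r\searrow0}\ \sup_{\|y\|\le r}
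\frac{|f(x+y)-f(x)-\spr py|}{r}=0.\]
If $D^+f(x;y)$ and $D_+f(x;y)$ denote the upper and lower limits of
$(f(x+ty)-f(x))/t$ as $t\searrow0$, then clearly
\begin{equation}\label{dini}
D_+f(x;y)\le\spr py\le D^+f(x;y)\quad\text{for }p\in\DD_f(x),\ y\in\R^n.
\end{equation}

\begin{thm}[{see \cite[Theorem 1.9]{MP}}]\label{main}
Let $E\subset\R^n$ be cone unrectifiable, let $\eps>0$, and let
$\omega:\R^n\to[0,\infty)$ be continuous and positive on $E$. Then there are
$f:\R^n\to\R$ with $\Lip(f)\le1+\eps$ and $|f|\le\omega$, and a pointwise
limit $u:E\to\Bc(0,\eps)$ of continuous maps, such that
\begin{equation}\label{blow}
e+u(x)\in\DD_f(x)\quad\text{for all }x\in E\text{ and }
e\in\NN(E,x)\cap\Bc(0,1).
\end{equation}
Consequently, for $x\in E$ and $y\in\R^n$,
\begin{equation}\label{gap}
D^+f(x;y)-D_+f(x;y)\ge2\sup\{\spr ey:e\in\NN(E,x),\ \|e\|\le1\},
\end{equation}
and $f$ is differentiable at no point of $E$.
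\end{thm}

This differs from the statement in \cite{MP} in one respect: there $u$ is said
to be continuous. The proof in \cite{MP} obtains $u$ as a pointwise limit and
does not discuss its continuity, and it turns out that this assertion cannot
be kept in general. The next result proves it in every dimension in which it
is true. For $D\subset\R^n$ write
\[E_D:=\{x\in E:\NN(E,x)\cap D\ne\emptyset\}.\]

\begin{thm}\label{cont}
In Theorem~\ref{main} the map $u$ may be chosen continuous in each of the
following cases:
\begin{enumerate}
\item\label{cont.1} $E_D$ is an $F_\sigma$ set relative to $E$ for every open
ball $D$;
\item\label{cont.2} $n\le2$.
\end{enumerate}
\end{thm}

Condition \ref{cont.1} holds, for instance, when $\NN(E,x)$ depends
continuously on~$x$. For every $n\ge3$, Example~\ref{ex} gives a cone
unrectifiable set for which no Lipschitz $f$ and continuous $u$ satisfy
\eqref{blow}. The consequences drawn in \cite{MP} (Theorem~1.8 and
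Corollaries~1.10--1.12) do not use the continuity of $u$ and are not affected.

The same lemmas give, in a few more lines, the sharper result of \cite{MP} for
uniformly purely unrectifiable sets.

\begin{thm}[{see \cite[Theorem 1.13]{MP}}]\label{upu}
If $E\subset\R^n$ is uniformly purely unrectifiable, some $1$-Lipschitz
$f:\R^n\to\R$ has $\DD_f(x)\supset\Bc(0,1)$ for all $x\in E$.
\end{thm}

The idea of the proof is as follows. We choose continuous vector fields $V_k$
with values in the unit ball whose values at $x\in E$ cluster at every vector
of $\NN(E,x)\cap\Bc(0,1)$. We then build functions $f_k$ whose gradients follow
$V_k$ on $E$. Wherever the $k$th step changes the gradient, the new gradient is
close to the segment $[V_{k-1},V_k]$. So the Lipschitz bound follows from the
convexity of the ball.

Several ingredients are borrowed. The width function of Lemma~\ref{width} is
due to Alberti, Cs\"ornyei and Preiss, and its gradient bounds appear in
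\cite[Lemma~4.12]{AM} and within the proof of \cite[Lemma~2.4]{MP}. We smooth
it by the standard device of mollifying with a variable radius (see, e.g.,
\cite{HPR}). Width functions for one fixed direction are glued by cut-off
functions in \cite[Lemma~2.4]{MP} and, with varying coefficients on compact
sets, in \cite[Proposition~3.1]{DeM}. The plan of adding each normal vector and
then removing it, with pointwise summable errors, is that of \cite{MP}, and
Lemma~\ref{limit} is an explicit form of \cite[Lemma~2.3]{MP}.

The simplification comes from Lemma~\ref{glue}: closeness of the gradient to a
segment survives gluing, even when the length and direction of the segment
vary from point to point. This removes the need for the approximation lemma,
the staircase of nested width functions, and the recursions with auxiliary
coefficient functions in \cite[Lemmas~2.2, 2.6, 2.7 and~2.9]{MP}. In addition,
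Lemma~\ref{fields} does without the partitions of unity of order $n$ and the
counting of nets in \cite[Lemma~2.8]{MP}.

The lemmas are in Section~\ref{lemmas}, the theorems are proved in
Section~\ref{proofs}, and Section~\ref{example} contains the counterexample.

\section{Technical lemmas}\label{lemmas}

We write $g'$ for the gradient of $g$ and $[a,b]$ for the segment joining $a$
and~$b$. By $\FF(E)$ we denote the space of Lipschitz functions on $\R^n$ that
are $C^1$ on some open set containing $E$.

Besides Rademacher's theorem we use two standard facts about Lipschitz
functions: $\Lip(g)$ is the essential supremum of $\|g'\|$, and $g'=h'$ almost
everywhere on $\{g=h\}$. A \emph{partition of unity} for a family of open sets
with union $U$ is a sequence of functions $0\le\psi_j\in C_c^\infty(\R^n)$,
each supported in a member of the family, whose supports are locally finite in
$U$ and whose sum is $1$ on $U$. Zero functions are allowed. By compactness,
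each support meets only finitely many others.

\begin{lem}\label{width}
Let $0<\alpha\le\frac12$, $w_{e,\alpha}(A)=0$ and $\delta>0$. Then there is
$h\in\FF(A)$ such that $|h|\le\delta$,
\[\dist(h',[0,e])\le4\alpha\|e\|\ \text{ a.e.\ on }\R^n
\quad\text{and}\quad\|h'-e\|\le4\alpha\|e\|\ \text{ on }A.\]
\end{lem}

\begin{proof}
If $e=0$ take $h=0$. Otherwise we may assume $\|e\|=1$. Choose an open
$G\supset A$ with $w_{e,\alpha}(G)\le\delta$ and define
\begin{align*}
m(x)&:=\sup\{\HH^1(G\cap\gamma(-\infty,0]):
\gamma\in\Gamma_{e,\alpha},\ \gamma(0)=x\},\\
g(x)&:=\sup_{s\ge0}\,(m(x+se)-s).
\end{align*}
Both functions take values in $[0,\delta]$. Prolonging curves by segments shows
that $m(x+v)\ge m(x)$ for $v\in C_{e,\alpha}$, and that $m(x+se)-s$ is
non-decreasing in $s\in[0,t]$ if $[x,x+te]\subset G$. Hence
\begin{align}
g(x+v)&\ge g(x)&&\text{for }v\in C_{e,\alpha},\label{g1}\\
g(x+te)-t=\sup_{s\ge t}\,(m(x+se)-s)&\le g(x)&&\text{for }t\ge0,\label{g2}
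\end{align}
with equality in \eqref{g2} if $[x,x+te]\subset G$. For every $y$ we have
$3\|y\|e-y\in C_{e,\alpha}$, so $g(x+y)\le g(x+3\|y\|e)\le g(x)+3\|y\|$. Thus
$g$ is Lipschitz.

Where $g'$ exists, write $g'=ae+z$ with $z\perp e$. By \eqref{g1} and
\eqref{g2}, $0\le a\le1$, and $a=1$ on $G$. If $z\ne0$, then \eqref{g1} in the
direction $\alpha e-\sqrt{1-\alpha^2}\,z/\|z\|$ gives
$\sqrt{1-\alpha^2}\,\|z\|\le\alpha a$. So $\|z\|\le2\alpha$, and in particular
$\Lip(g)\le2$.

It remains to smooth $g$ on $G$. Take an $\alpha$-Lipschitz $\rho$ that is
smooth and positive on $G$ and zero elsewhere; for example, sum a partition of
unity on $G$ with small positive coefficients. Then $\Bc(x,\rho(x))\subset G$
for $x\in G$. With a smooth probability density $\eta$ supported in the unit
ball, let
\[F(x,r):=\int g(x+ry)\eta(y)\,dy,\qquad h(x):=F(x,\rho(x)).\]
Then $h$ is Lipschitz and $0\le h\le\delta$. Off $G$ we have $h=g$, and so
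$h'=g'$ almost everywhere there. For $r>0$ the function $F$ is smooth and
$|\partial_rF|\le2$. So $h$ is smooth on $G$, and for $x\in G$ its gradient
$h'(x)$ differs by at most $2\alpha$ from an average of $g'$ over
$B(x,\rho(x))$. Therefore $\|h'-e\|\le4\alpha$ on $G$.
\end{proof}

Our main tool replaces the vector $e$ in Lemma~\ref{width} by a vector field.

\begin{dfn}
Let $H\supset E$ be open and let $V:H\to\R^n$ and $\sigma:H\to(0,\infty)$ be
bounded and continuous. We call $V$ \emph{$\sigma$-normal to $E$} if for each
$x\in E$ there are $\alpha\in(0,\frac12]$ and $r>0$ such that
\[w_{V(x),\alpha}(E\cap B(x,r))=0\quad\text{and}\quad
4\alpha\|V(x)\|<\sigma(x).\]
\end{dfn}

\begin{lem}\label{glue}
Let $V:H\to\R^n$ be $\sigma$-normal to $E$, and let $\omega:\R^n\to[0,\infty)$
be continuous and positive on $E$. Then there is $g\in\FF(E)$ such that
$|g|\le\omega$, $g=0$ off $H$,
\[\dist(g',[0,V])\le\sigma\ \text{ a.e.\ on }H
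\quad\text{and}\quad\|g'-V\|\le\sigma\ \text{ on }E.\]
\end{lem}

\begin{proof}
By continuity, $E$ is covered by open balls $B\subset H\cap\{\omega>0\}$, each
of which comes with a value $e$ of $V$ and an $\alpha\in(0,\frac12]$ such that
\[w_{e,\alpha}(E\cap B)=0\quad\text{and}\quad
\|V-e\|+4\alpha\|e\|<\sigma\ \text{ on }B.\]
Let $U$ be the union of these balls and $(\psi_j)$ a partition of unity for
them, and let $B_j\supset\spt\psi_j$, $e_j$, $\alpha_j$ be the corresponding
data. The function
\[s:=\sigma-\sum_j\psi_j\bigl(\|V-e_j\|+4\alpha_j\|e_j\|\bigr)\]
is continuous and positive on $U$. Apply Lemma~\ref{width} to $E\cap B_j$,
$e_j$, $\alpha_j$ to get $h_j$ so small that $|h_j|\le\omega$ and
$|h_j|\|\psi_j'\|\le2^{-j}s$ on the compact set $\spt\psi_j$. Put
$g:=\sum_j\psi_jh_j$.

Clearly $|g|\le\omega$ and $g=0$ off $U$. The partial sums have Lipschitz
constants at most $3\sup\|V\|+\sup\sigma$, so $g$ is Lipschitz. Each
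$\psi_jh_j$ belongs to $\FF(E)$ and the sum is locally finite in $U$, so
$g\in\FF(E)$.

At almost every point of $U$ there are $t_j\in[0,1]$ with
$\|h_j'-t_je_j\|\le4\alpha_j\|e_j\|$. Then $t:=\sum_j\psi_jt_j\in[0,1]$
satisfies
\[\|g'-tV\|\le\sum_j\psi_j\bigl(\|h_j'-t_je_j\|+\|e_j-V\|\bigr)
+\sum_j|h_j|\|\psi_j'\|\le(\sigma-s)+s=\sigma.\]
At every point of $E$ the same estimate holds with all $t_j=1$. Finally,
$g'=0\in[0,V]$ almost everywhere on $H\setminus U$.
\end{proof}

The next lemma says that gradients of a rapidly convergent sequence remain
visible in its limit. For $g\in\FF(E)$, $\eta>0$ and $x\in\R^n$, let
$r_{g,\eta}(x)$ be the largest $r\in[0,\eta]$ such that $g$ is $C^1$ on
$B(x,r)$ and $\|g'(y)-g'(z)\|\le\eta$ for $y,z\in B(x,r)$. (Here
$B(x,0)=\emptyset$.) The function $r_{g,\eta}$ is positive on $E$. It is
$1$-Lipschitz, because the defining property passes to sub-balls.

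\begin{lem}\label{limit}
Let $\omega:\R^n\to[0,\infty)$, $f_0=0$, $f_k\in\FF(E)$ and
$r_k:=r_{f_k,2^{-k}}$. Suppose that for every $k\ge1$,
\begin{equation}\label{fast}
|f_k-f_{k-1}|\le\omega_k:=2^{-k}\min(\omega,r_0,\dots,r_{k-1}).
\end{equation}
Then $f_k$ converge uniformly to a function $f$ with $|f|\le\omega$, and for
$x\in E$ every cluster point of the sequence $f_k'(x)$ belongs to $\DD_f(x)$.
\end{lem}

\begin{proof}
Summing \eqref{fast} gives uniform convergence, $|f|\le\omega$ and
$|f-f_k|\le2^{-k}r_k$. If $x\in E$, $r:=r_k(x)\in(0,2^{-k}]$ and $\|y\|\le r$,
then
\[|f(x+y)-f(x)-\spr{f_k'(x)}y|\le2^{-k}\bigl(r_k(x+y)+r_k(x)+\|y\|\bigr)
\le2^{2-k}r.\]
Now let $k\to\infty$ along a subsequence on which $f_k'(x)$ converges.
\end{proof}

We now choose the fields that the gradients will follow.

\begin{lem}\label{fields}
Let $E\subset\R^n$ and $0<\eps\le1$. There are continuous
$V_k:\R^n\to\Bc(0,1)$ and $\sigma_k:\R^n\to(0,\infty)$, $k\ge1$, such that,
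with $V_0:=0$,
\begin{enumerate}
\item\label{f.1} $\sum_k\sigma_k\le\eps$;
\item\label{f.2} $V_k-V_{k-1}$ is $\sigma_k$-normal to $E$;
\item\label{f.3} for $x\in E$, every $e\in\NN(E,x)\cap\Bc(0,1)$ is a cluster
point of the sequence $V_k(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_1,D_2,\dots$ be the open balls contained in $B(0,1)$ that have rational
centre and radius. Put $E_i:=E_{D_i}$ and $\alpha_i:=2^{-i-5}\eps$. The open
sets $B$ such that $w_{e,\alpha_i}(E\cap B)=0$ for some $e\in D_i$ cover $E_i$.
Take a partition of unity $(\psi_{ij})_{j\ge1}$ for them, with corresponding
vectors $e_{ij}\in D_i$.

For each $i$ choose $0=j_0<j_1<\cdots$ so that $\psi_{ij}\psi_{il}=0$ whenever
$j\le j_m$ and $l>j_{m+1}$. Call the finite sets
$\{(i,j):j_{m-1}<j\le j_{m+1}\}$, $m\ge1$, \emph{blocks}. Each pair $(i,j)$
lies in at most two blocks. For given $i$ and $x$, all pairs with
$\psi_{ij}(x)>0$ lie in one block, as we see by considering the least such~$j$.

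Arrange the blocks, for all $i$, in a single sequence. For each block in turn,
list first its fields $\psi_{ij}e_{ij}$ and then their negatives. Let $V_k$ be
the sum of the first $k$ terms of the resulting list. If the $k$th term is
$\pm\psi_{ij}e_{ij}$, let
\[\sigma_k:=4\alpha_i\psi_{ij}+2^{-k-1}\eps.\]
Then \ref{f.2} holds by the choice of $e_{ij}$. Each pair $(i,j)$ is used at
most four times, so $\sum_k\sigma_k\le16\sum_i\alpha_i+\eps/2=\eps$. Completed
blocks cancel, so each $V_k$ has the form $\sum_{j\in J}\psi_{ij}e_{ij}$ for a
single $i$. Hence $\|V_k\|\le1$.

If $x\in E_i$, then halfway through the terms of a suitable block we have
$V_k(x)=\sum_j\psi_{ij}(x)e_{ij}\in D_i$. If $e\in\NN(E,x)$ and $\|e\|<1$, every
neighbourhood of $e$ contains infinitely many $D_i$ with $x\in E_i$. This
proves \ref{f.3} for $\|e\|<1$. The case $\|e\|=1$ follows because the set of
cluster points is closed.
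\end{proof}

These four lemmas are all that Theorem~\ref{main} requires. The last one is
used only for Theorem~\ref{cont}\,\ref{cont.2}. It is an instance of the
results on joining cones mentioned in \cite[Remarks~1.5 and~1.7]{MP}. The
arguments there rely on unpublished work, so we give a direct proof.

\begin{lem}\label{join}
Let $e,\tilde e\in\R^2$ be unit vectors and let $M\ge1$ satisfy
$|a|+|b|\le M\|ae+b\tilde e\|$ for all $a,b\in\R$. Put $\alpha:=1/(25M)$. If
$A\subset B(0,R)$ and $w_{e,\alpha}(A)=w_{\tilde e,\alpha}(A)=0$, then
$w_{e,\beta}(A)=0$ for every $\beta\in(0,1]$.
\end{lem}

\begin{proof}
Fix $N\in\N$ and let $\delta:=1/N$. Starting from $g_0=0$, we find
$g_1,\dots,g_N\in\FF(A)$ such that
\[|g_k|\le k\delta^2,\qquad\|g_k'-k\delta e\|<\delta\ \text{ on }A,\qquad
\dist(g_k',[0,e])\le3M\delta\ \text{ a.e.}\]
Given $g_{k-1}$, the field $k\delta e-g_{k-1}'$ is continuous and of norm less
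than $2\delta$ on some open $H\supset A$. Write it as $ae+b\tilde e$, so that
$|a|+|b|\le2M\delta$. Both $ae$ and $b\tilde e$ are $\frac\delta3$-normal to
$A$. Apply Lemma~\ref{glue} to each of them with $\omega=\delta^2/2$, and add
the two functions to $g_{k-1}$ to get $g_k$. Then $\|g_k'-k\delta e\|$ is at
most $\frac23\delta$ on $A$, and at most $|a|+|b|+\frac23\delta\le3M\delta$
almost everywhere on $H$. Almost everywhere off $H$ the gradient is unchanged.
This completes the induction.

Let $h(z):=g_N(z)+3M\delta\beta^{-1}\spr ze$. For $v\in C_{e,\beta}$ we have
$\spr{h'}v\ge0$ almost everywhere, and hence $h(z+v)\ge h(z)$ for all $z$. So
$h$ is non-decreasing along every $\gamma\in\Gamma_{e,\beta}$. Choose an open
$G$ with $A\subset G\subset B(0,R)$ on which $g_N$ is $C^1$ and
$\|g_N'-e\|<\delta$. On $G$ we have $\spr{h'}v\ge\beta\|v\|$ for
$v\in C_{e,\beta}$. Therefore
\[\beta\,\HH^1(G\cap\gamma(\R))\le\sup_Gh-\inf_Gh\le2\delta+6MR\delta/\beta.\]
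As $N$ is arbitrary, $w_{e,\beta}(A)=0$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\eps\le1$. Take $V_k$ and $\sigma_k$ from Lemma~\ref{fields}.
Starting from $f_0=0$, we construct $f_k\in\FF(E)$ that satisfy \eqref{fast}
and, with $u_k:=f_k'-V_k$,
\begin{equation}\label{ind}
\Lip(f_k)\le1+\eps,\qquad\|u_k-u_{k-1}\|\le\sigma_k\ \text{ on }E.
\end{equation}

Suppose $f_0,\dots,f_{k-1}$ are defined. On $E$ we have
$\|u_{k-1}\|+\sigma_k\le\sum_{j\le k}\sigma_j<\eps$. So there is an open
$H\supset E$ on which $f_{k-1}$ is $C^1$ and $\|u_{k-1}\|+\sigma_k<\eps$. The
function $\omega_k$ from \eqref{fast} is continuous, and positive on $E$. Let
$g$ be given by Lemma~\ref{glue} for $H$, $V_k-V_{k-1}$, $\sigma_k$ and
$\omega_k$, and put $f_k:=f_{k-1}+g$. Then \eqref{fast} and the second
inequality in \eqref{ind} hold. Almost everywhere on $H$, the gradient
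\[f_k'=u_{k-1}+(V_{k-1}+g')\]
is within $\|u_{k-1}\|+\sigma_k<\eps$ of the segment
$[V_{k-1},V_k]\subset\Bc(0,1)$. Almost everywhere off $H$ it equals $f_{k-1}'$.
Hence $\Lip(f_k)\le1+\eps$.

By Lemma~\ref{limit}, $f_k$ converge to a function $f$ with $|f|\le\omega$, and
$\Lip(f)\le1+\eps$. By \eqref{ind}, the continuous maps $u_k|_E$ converge
pointwise to some $u:E\to\Bc(0,\eps)$. If $x\in E$ and
$e\in\NN(E,x)\cap\Bc(0,1)$, then $e+u(x)$ is a cluster point of
$f_k'(x)=V_k(x)+u_k(x)$, and Lemma~\ref{limit} gives \eqref{blow}. Finally,
\eqref{gap} follows from \eqref{dini} with $p=u(x)\pm e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
\ref{cont.1} We make two changes in the proof of Lemma~\ref{fields}. First,
write each $E_D$ as a countable union of relatively closed subsets of $E$, and
let $(D_i,E_i)$ run through all pairs formed by a rational ball
$D\subset B(0,1)$ and one of these subsets of $E_D$. Second, add
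$\R^n\setminus\overline{E_i}$ to the $i$th cover before taking the partition of
unity, and then replace by zero the functions supported in this extra set. We
still have $\sum_j\psi_{ij}\le1$, with equality on $E_i$, so the rest of that
proof is unchanged.

The enlarged cover contains all of $E$. Hence for each $i$ the supports of the
$\psi_{ij}$ are now locally finite at every point of $E$. Given $x\in E$ and
$q\in\N$, there are therefore a neighbourhood $W$ of $x$ and $K\ge q$ such that
every $\psi_{ij}$ with $i\le q$ that is used after the $K$th place in the list
vanishes on~$W$. By \eqref{ind},
\[\|u-u_K\|\le\sum_{k>K}\sigma_k\le16\sum_{i>q}\alpha_i+2^{-K-1}\eps
\le2^{-q}\eps\quad\text{on }E\cap W.\]
Since $u_K$ is continuous on $E$ and $q$ is arbitrary, $u$ is continuous
at~$x$.

\ref{cont.2} It suffices to show that $E_D$ is relatively open in $E$ for every
open ball $D$, since then \ref{cont.1} applies. If $n=1$ or $0\in D$, then
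$E_D=E$. So let $n=2$, $0\notin D$ and $x\in E_D$, and take a unit vector
$e\in\NN(E,x)$ whose span meets~$D$. The unit vectors $\tilde e$ whose span
misses $D$ form a compact set not containing $\pm e$. Hence one constant $M$,
and so one $\alpha$, serves for all of them in Lemma~\ref{join}. Choose $r>0$
with $w_{e,\alpha}(E\cap B(x,r))=0$.

Let $y\in E\cap B(x,r)$. Since $E$ is cone unrectifiable, there is a unit vector
$\tilde e\in\NN(E,y)$. If its span meets $D$, then $y\in E_D$. If not,
Lemma~\ref{join}, applied to the part of $E$ in a small ball around $y$, gives
$e\in\NN(E,y)$. So again $y\in E_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upu}]
Let $(v_k)$ be dense in $B(0,1)$, and let $\omega=1$ and $f_0=0$. Suppose that
$\Lip(f_{k-1})<1$ and that $f_{k-1}$ is $C^1$ on an open $H\supset E$. Choose a
constant $\sigma\in(0,2^{-k})$ with $\max(\Lip(f_{k-1}),\|v_k\|)+\sigma<1$.
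Since $\NN(E,x)=\R^n$ for $x\in E$, the field $v_k-f_{k-1}'$ on $H$ is
$\sigma$-normal to $E$. Let $g$ be given by Lemma~\ref{glue} for this field and
for $\omega_k$ from \eqref{fast}, and put $f_k:=f_{k-1}+g$.

Almost everywhere, $f_k'$ either equals $f_{k-1}'$ or is within $\sigma$ of
$[f_{k-1}',v_k]$. So $\Lip(f_k)<1$. Moreover $\|f_k'-v_k\|\le2^{-k}$ on $E$, and
Lemma~\ref{limit} shows that $f:=\lim f_k$ has the required properties.
\end{proof}

\section{Example}\label{example}

If $E$ contains dense families of lines in two directions, a continuous $u$
satisfying \eqref{blow} controls the derivative of $f$ in the plane they span.
The control is poor when the two directions are close. We compensate for this
by passing to discs on which $u$ is very nearly constant.

\begin{exm}\label{ex}
For every $n\ge3$ there is a cone unrectifiable set $E\subset\R^n$ with the
following property. If $f:\R^n\to\R$ is Lipschitz, $u:E\to\R^n$ is continuous
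and $u(z)\in\DD_f(z)$ for all $z\in E$, then $D^+f(x;e)=D_+f(x;e)$ for some
$x\in E$ and some unit vector $e\in\NN(E,x)$. In particular, no Lipschitz $f$
and continuous $u$ satisfy \eqref{blow}.
\end{exm}

\begin{proof}
Let $b_1,b_2,b_3$ be the first three coordinate vectors. The set $E$ will lie in
the plane $P$ spanned by $b_1$ and $b_2$. All discs and lines below are in $P$,
and discs are open in $P$.

The \emph{children} of the disc with centre $ab_1$ and radius $r$ are the discs
with centres $(a+2^{-j}r)b_1$ and radii $2^{-j-2}r$, $j\ge1$. Their closures are
disjoint, lie in the parent, and converge to its centre. Starting from the unit
disc $Q_0$, let $U_m$ be the union of the discs of the $m$th generation. Thus
$U_1\supset U_2\supset\cdots$, and discs of one generation have disjoint
projections to the axis $\R b_1$. Let $L_s$ be the union of the lines of slope
$s$ that pass through rational points of $P$, and put
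\[E:=L_0\cup\bigcup_{m\ge1}(L_{1/m}\setminus U_m).\]
Note that $E$ contains the axis.

Suppose a linear functional $\ell$ satisfies $\ell(v)\ge\kappa\|v\|$ on
$C_{e,\alpha}$, where $\kappa>0$. Then the slab $\{|\ell-c|<\delta\}$ has width
at most $2\delta/\kappa$, so $w_{e,\alpha}(\{\ell=c\})=0$. Taking $\ell(v)=v_3$
shows that $b_3\in\NN(E,x)$ for all $x\in E$, so $E$ is cone unrectifiable.
Taking $\ell(v)=v_2-sv_1$ shows that $w_{b_2,\alpha}(L_s)=0$ for
$0\le s<\alpha$. Since $E\cap U_m\subset L_0\cup\bigcup_{k>m}L_{1/k}$, it
follows that
\begin{equation}\label{vertical}
b_2\in\NN(E,x)\quad\text{for }x\in E\cap\bigcap_mU_m.
\end{equation}

Now let $f$ and $u$ be given. For $m\ge1$, continuity of $u$ at the centre of
$Q_{m-1}$ lets us choose a child $Q_m$ of $Q_{m-1}$ such that $u(E\cap Q_m)$ has
diameter at most $m^{-2}$. The discs $Q_m$ have exactly one common point $x$. It
lies on the axis, so $x\in E$, and $b_2\in\NN(E,x)$ by \eqref{vertical}.
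Subtracting a linear function from $f$ and its gradient from $u$, we may assume
$u(x)=0$. Then $\|u\|\le m^{-2}$ on $E\cap Q_m$. By \eqref{dini}, the derivative
of $f$ along a segment in $E$ is given by $u$ wherever it exists. So $f$ is
$m^{-2}$-Lipschitz on every segment in $E\cap Q_m$.

Let $m\ge1$ and let $z\in Q_m\setminus\overline{Q_{m+1}}$ lie on the line
$x+\R b_2$. The projection of $z$ to the axis lies in $Q_{m+1}$, so some disc
$W$ around $z$ is contained in $Q_m\setminus U_{m+1}$. The set $E$ contains
dense families of chords of $W$ of slopes $0$ and $1/(m+1)$. By continuity, $f$
is $m^{-2}$-Lipschitz on all chords of $W$ with these slopes. Writing
$b_2=((m+1)b_1+b_2)-(m+1)b_1$, we get for small $|t|$
\[|f(z+tb_2)-f(z)|\le(2m+3)m^{-2}|t|\le5|t|/m.\]

All but countably many points of $Q_m\cap(x+\R b_2)$ lie in
$Q_k\setminus\overline{Q_{k+1}}$ for some $k\ge m$. Integrating the derivative
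of $f$ along this line, we obtain $|f(x+tb_2)-f(x)|\le5|t|/m$ whenever
$x+tb_2\in Q_m$. Hence $D^+f(x;b_2)=D_+f(x;b_2)=0$.

For the last assertion, \eqref{blow} with $e=0$ gives $u(z)\in\DD_f(z)$ on $E$,
while its consequence \eqref{gap} gives $D^+f(x;b_2)-D_+f(x;b_2)\ge2$.
\end{proof}

\end{document}
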